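\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\wA}{\widetilde{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf The spectrum of non-compact quantum graphs with summable
matrix potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
Let $\G$ be a metric graph with finitely many edges, $p_1>0$ of which are
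half-lines, and let $Q$ be a summable Hermitian $m\times m$ potential on $\G$.
Granovskyi, Malamud and Neidhardt proved that no self-adjoint realization of
$-d^2/dx^2+Q$ has singular continuous spectrum, that the absolutely continuous
spectrum is $[0,\infty)$ with multiplicity $mp_1$, and that the non-zero
eigenvalues are isolated from one another. We give a short proof of their
theorem in full. It rests on a Gronwall inequality at a real energy, in which
the vertex conditions do not appear. No Weyl functions, Jost solutions or
boundary values of the resolvent are needed.

\tableofcontents

\section{Introduction}

Schr\"odinger operators on a compact graph with several half-lines (leads)
attached are a standard model of scattering theory; see \cite{BK} for
background. We consider such a graph $\G$, with $p_1>0$ leads and $p_2\ge0$
finite edges, and the expression
\[
\mathcal A=-\frac{d^2}{dx^2}+Q,\qquad Q=Q^*\in L^1(\G;\C^{m\times m}).
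\]
A self-adjoint realization of $\mathcal A$ is any self-adjoint extension, in
$L^2(\G;\C^m)$, of the direct sum $A$ of the minimal operators on the edges.
The Kirchhoff and $\delta$-type Hamiltonians are examples.

Our purpose is to give a simple proof of the main theorem of Granovskyi, Malamud
and Neidhardt \cite[Theorems 1.1 and 4.1]{GMN}. Its two principal assertions are
the following. The complete statement, which also describes the eigenvalues, is
Theorem \ref{main} below.

\begin{theorem}[\cite{GMN}]\label{intro}
Every self-adjoint realization $\wA$ of $\mathcal A$ has these properties:
\begin{itemize}
\item[\rm(i)] $\sigma_{sc}(\wA)=\emptyset$;
\item[\rm(ii)] $\sigma_{ac}(\wA)=[0,\infty)$, with constant multiplicity $mp_1$.
\end{itemize}
\end{theorem}

For $m=1$ and $Q=0$, the absence of singular continuous spectrum is due to Ong
\cite{Ong}, who continued the resolvent analytically with the help of the
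Dirichlet-to-Neumann map. Summable matrix potentials on a half-line were treated
in \cite{GMNP} through the boundary values of the Weyl function. The proof in
\cite{GMN} starts from those boundary values. It parametrizes the realizations
by a boundary triplet, inverts a block Weyl matrix off a discrete set, and
applies a Weyl function criterion for the absence of singular continuous
spectrum. Realizations not disjoint with the Dirichlet one require a further
reduction. Another known route to absolute continuity is subordinacy theory;
see \cite{Simon} for the half-line and \cite{Levi} for discrete star-like graphs.

The present proof uses none of these tools. Its main point is that a function
whose energy is confined to a short interval $I$ of positive numbers is
uniformly small on the leads:
\begin{equation}\label{idea}
|f(x)|^2\le C\,|I|\,\|f\|^2,\qquad f\in\ran E_{\wA}(I),\quad x\ \text{on a lead}.
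\end{equation}
We obtain \eqref{idea} by integrating a differential inequality from $x$ to
infinity. The integration never meets a vertex, so all realizations are treated
at once and there are no exceptional energies. By \eqref{idea}, the positive
singular spectrum lives on the finite edges, where Bessel's inequality leaves
room for only finitely many states below any given energy.

The individual devices are classical. The energy $|f'|^2+\lambda|f|^2$ with an
exponential weight is a one-dimensional case of a method going back to Kato
\cite{Kato59}. The closest work known to us is that of Datchev and Shapiro
\cite{DS}, who use this energy to bound the weighted resolvent of a scalar
operator on the line with an $L^1$ potential. Deducing absolute continuity from
a bound like \eqref{idea} belongs to the theory of smooth operators and positive
commutators of Kato, Putnam and Lavine; see \cite{Kato66,Lavine} and
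\cite[Section XIII.7]{RS4}. For the negative spectrum we use Glazman's splitting
method \cite{Glazman}. For assertion (ii) we use the trace class theorem of
scattering theory, as is done in \cite{GMN}, but we compare $\wA$ directly with
the free Laplacian, so that no half-line result is needed. Our contribution is
the observation that the energy inequality, used at real $\lambda$ and on the
leads alone, reduces the singular spectrum of an arbitrary realization to a
dimension count.

Section \ref{prelim} recalls the trace class theorem and a Hilbert--Schmidt
bound. Section \ref{edge} contains two estimates on a single edge. The theorem
is proved in Section \ref{graph}.

\medskip
{\bf Notation.}
We write $\la\cdot,\cdot\ra$ and $|\cdot|$ for the inner product and norm of
$\C^m$; for matrices $|\cdot|$ is the operator norm, and for intervals it is the
length. The $L^2$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$.
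Further, $\|\cdot\|_J$ is the $L^2$ norm over an interval $J$,
$\|\cdot\|_\infty$ is the supremum norm, and $\|\cdot\|_{\mathfrak S_2}$ is the
Hilbert--Schmidt norm. The spectral measure of $T=T^*$ is $E_T(\cdot)$, and
$T^{ac}$ is the absolutely continuous part of $T$. A null set is a Borel set of
Lebesgue measure zero, and $\R_+=(0,\infty)$.

\section{Preliminaries}\label{prelim}

We quote one result of perturbation theory, the Kuroda--Birman form of the
Kato--Rosenblum theorem. It is used only for assertion (ii).

\begin{theorem}[{\cite[Theorem XI.9]{RS3}}]\label{KB}
If $T$ and $T_0$ are self-adjoint and $(T-i)^{-1}-(T_0-i)^{-1}$ is of trace
class, then $T^{ac}$ and $T_0^{ac}$ are unitarily equivalent.
\end{theorem}

We also need a familiar consequence of Bessel's inequality.

\begin{lemma}\label{HS}
Let $X$ be a finite disjoint union of intervals. Let $T$ be a linear map from a
separable Hilbert space into the continuous functions $X\to\C^m$, with
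$\|T\varphi\|_\infty\le c\|\varphi\|$. If $W\in L^2(X;\C^{m\times m})$, then
$WT$ is a Hilbert--Schmidt operator into $L^2(X;\C^m)$, and
\[
\|WT\|_{\mathfrak S_2}^2\le mc^2\int_X|W(x)|^2\,dx .
\]
\end{lemma}

\begin{proof}
For fixed $x$, each of the $m$ coordinates of $(T\varphi)(x)$ is a linear
functional of $\varphi$ with norm at most $c$. Hence
$\sum_j|(T\varphi_j)(x)|^2\le mc^2$ for an orthonormal basis $\{\varphi_j\}$.
Multiply by $|W(x)|^2$ and integrate.
\end{proof}

\section{Vector-valued Sturm--Liouville operators}\label{edge}

In this section $e$ is a compact interval or the half-line $[0,\infty)$, and
$Q=Q^*$ satisfies $\int_e|Q|\,dx\le q<\infty$. The maximal operator
$A_{e,\max}$ acts by $\mathcal Af=-f''+Qf$. Its domain consists of all
$f\in L^2(e;\C^m)$ such that $f$ and $f'$ are absolutely continuous on compact
subintervals of $e$ and $\mathcal Af\in L^2(e;\C^m)$.

The first lemma is a standard regularity statement (compare \cite[Section 2]{DS}).

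\begin{lemma}\label{reg}
There is a constant $C$ such that
\[
\|f\|_\infty+\|f'\|_\infty+\|f'\|\le C\bigl(\|f\|+\|\mathcal Af\|\bigr),
\qquad f\in\dom(A_{e,\max}).
\]
If $e=[0,\infty)$, then also $f(x)\to0$ and $f'(x)\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Divide $e$ into compact intervals $J$ of equal length $\ell$, where
$\ell q\le1/2$. Fix $J$ and put $\alpha=(3/\ell)^{1/2}\|f\|_J$ and
$\beta=\int_J|f''|\,dx$. Choose $s$ in the first third of $J$ and $t$ in the
last third with $|f(s)|,|f(t)|\le\alpha$. The mean of $f'$ over $[s,t]$ has norm
at most $6\alpha/\ell$, and on $J$ the function $f'$ differs from this mean by
at most $\beta$. Thus
\[
\sup_J|f'|\le 6\alpha/\ell+\beta,\qquad \sup_J|f|\le7\alpha+\ell\beta .
\]
Since $f''=Qf-\mathcal Af$, we get
$\beta\le7q\alpha+\beta/2+\ell^{1/2}\|\mathcal Af\|_J$. Absorbing $\beta/2$ into
the left-hand side, we conclude that
\[
\sup_J\bigl(|f|^2+|f'|^2\bigr)\le C'\bigl(\|f\|_J^2+\|\mathcal Af\|_J^2\bigr),
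\]
where $C'$ depends only on $\ell$ and $q$. The sum of the right-hand sides over
all $J$ equals $C'(\|f\|^2+\|\mathcal Af\|^2)$, and every assertion follows.
\end{proof}

The second lemma is the key estimate. It assumes no boundary condition at the
origin.

\begin{lemma}\label{energy}
Let $e=[0,\infty)$, $\lambda>0$ and $f\in\dom(A_{e,\max})$. Then
\[
|f'(x)|^2+\lambda|f(x)|^2\le
2\exp\bigl(q/\sqrt\lambda\,\bigr)\,\|f'\|\,\|(\mathcal A-\lambda)f\|,
\qquad x\ge0 .
\]
\end{lemma}

\begin{proof}
Put $F=|f'|^2+\lambda|f|^2$ and $h=(\mathcal A-\lambda)f$. Since
$f''+\lambda f=Qf-h$ and $2|f||f'|\le\lambda^{-1/2}F$, we have almost everywhere
\[
F'=2\re\la Qf-h,f'\ra\ge-\lambda^{-1/2}|Q|\,F-2|h||f'| .
\]
The weight $w(x)=\exp\bigl(\lambda^{-1/2}\int_0^x|Q|\,dt\bigr)$ therefore
satisfies
\[
(wF)'\ge-2w|h||f'|,\qquad 1\le w\le\exp\bigl(q/\sqrt\lambda\,\bigr).
\]
By Lemma \ref{reg}, $wF$ tends to zero at infinity. Integrate over $[x,\infty)$
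and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Non-compact quantum graphs with finitely many edges}\label{graph}

\subsection{Framework}

The graph $\G$ has $p_1>0$ leads, each identified with $[0,\infty)$, and
$p_2\ge0$ finite edges, each identified with a compact interval. Let $L$ be the
total length of the finite edges. A function on $\G$ is a collection of
functions on the edges, and endpoints of different edges count as different
points. We put
\[
\gH=L^2(\G;\C^m)=\bigoplus_eL^2(e;\C^m),\qquad q=\int_\G|Q|\,dx<\infty .
\]

Let $A_{\max}=\bigoplus_eA_{e,\max}$. The minimal operator $A$ is the
restriction of $A_{\max}$ to those $f$ for which $f$ and $f'$ vanish at all
endpoints of edges. It is classical that $A^*=A_{\max}$; see
\cite[Section 3]{Weid}. Hence every self-adjoint extension $\wA$ of $A$ is a
restriction of $A_{\max}$, and this is all we need to know about its domain. In
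particular, Lemma \ref{reg} gives a constant $C_0$ such that
\begin{equation}\label{apriori}
\|f\|_\infty+\|f'\|_\infty+\|f'\|\le C_0\bigl(\|f\|+\|\wA f\|\bigr),
\qquad f\in\dom(\wA).
\end{equation}

\subsection{The spectrum of an arbitrary realization}

\begin{theorem}\label{main}
Let $Q=Q^*\in L^1(\G;\C^{m\times m})$, and let $\wA$ be any self-adjoint
extension of $A$. Then:
\begin{itemize}
\item[\rm(i)] $\sigma_{sc}(\wA)=\emptyset$;
\item[\rm(ii)] $\wA^{ac}$ is unitarily equivalent to multiplication by $\lambda$
in $L^2(\R_+,d\lambda;\C^{mp_1})$, so that $\sigma_{ac}(\wA)=[0,\infty)$ with
constant multiplicity $mp_1$;
\item[\rm(iii)] $\wA$ is bounded below, and its negative spectrum consists of
eigenvalues of finite multiplicity, which are finite in number or converge to
zero;
\item[\rm(iv)] each interval $(0,b]$ contains only finitely many eigenvalues of
$\wA$, counted with multiplicity; in particular, the positive eigenvalues form a
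discrete set.
\end{itemize}
\end{theorem}

\begin{proof}
Write $E=E_{\wA}$. Assertions (i), (iii) and (iv) will follow from two bounds on
the ranks of spectral projections, \eqref{pos} and \eqref{neg}. Assertion (ii)
is proved separately at the end.

\medskip
{\it Step 1. If $S\subset\R_+$ is a null set, then every function in
$\ran E(S)$ vanishes on the leads.}

Fix $0<a<b$. Let $I\subset[a,b]$ be an interval, $\lambda\in I$, and
$f\in\ran E(I)$. The spectral theorem and \eqref{apriori} give
\[
\|(\wA-\lambda)f\|\le|I|\,\|f\|,\qquad \|f'\|\le C_0(1+b)\|f\| .
\]
By Lemma \ref{energy}, at every point $x$ of every lead,
\begin{equation}\label{small}
|f(x)|^2\le C_1|I|\,\|f\|^2,\qquad
C_1=2a^{-1}\exp\bigl(q/\sqrt a\,\bigr)\,C_0(1+b).
\end{equation}
Now let $g\in\gH$ be summable and equal to zero on the finite edges. For
$f=E(I)g$, estimate \eqref{small} yields
$\|f\|^2=(f,g)\le(C_1|I|)^{1/2}\|f\|\,\|g\|_{L^1}$. Hence
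\[
(E(I)g,g)=\|f\|^2\le C_1\|g\|_{L^1}^2\,|I| .
\]
So the measure $(E(\cdot)g,g)$ is absolutely continuous on every such $[a,b]$,
and therefore on $\R_+$. Thus $E(S)g=0$, that is, $g\perp\ran E(S)$. These $g$
are dense in the $L^2$ space of the leads, which proves the claim.

\medskip
{\it Step 2. Proof of {\rm(iv)}.}
Let $S\subset(0,b]$ be a null set. By \eqref{apriori}, the embedding $T$ of
$\ran E(S)$ into $\gH$ satisfies $\|Tf\|_\infty\le C_0(1+b)\|f\|$. Let $W$ equal
the identity matrix on the finite edges and zero on the leads. By Step 1 we have
$WT=T$, so Lemma \ref{HS} gives
\begin{equation}\label{pos}
\rank E(S)=\|WT\|_{\mathfrak S_2}^2\le mC_0^2(1+b)^2L .
\end{equation}
The eigenvalues in $(0,b]$ form a null set, since there are at most countably
many of them. Taking this set for $S$ proves (iv).

\medskip
{\it Step 3. Proof of {\rm(iii)}.}
Fix $\varepsilon>0$. Choose a finite set $Y$ of points, including all endpoints
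of edges, which cuts the edges into intervals $J$ with
$\int_J|Q|\,dx\le\varepsilon$. (One interval on each lead is unbounded.)
Suppose that $f\in\dom(\wA)$ vanishes on $Y$. Then $f$ vanishes at an endpoint
of each $J$, so $\sup_J|f|^2\le2\|f\|_J\|f'\|_J$. Integration by parts produces
no boundary terms, by Lemma \ref{reg}, and we get
\begin{align*}
(\wA f,f)&=\|f'\|^2+\int_\G\la Qf,f\ra\,dx\\
&\ge\sum_J\bigl(\|f'\|_J^2-2\varepsilon\|f\|_J\|f'\|_J\bigr)
\ge-\varepsilon^2\|f\|^2 .
\end{align*}
On the other hand, for $r>\varepsilon^2$ every non-zero
$f\in\ran E([-r,-\varepsilon^2))$ belongs to $\dom(\wA)$ and satisfies
$(\wA f,f)<-\varepsilon^2\|f\|^2$. The map $f\mapsto f|_Y$ is therefore
injective on this subspace. Letting $r\to\infty$, we obtain
\begin{equation}\label{neg}
\rank E\bigl((-\infty,-\varepsilon^2)\bigr)\le m\cdot\#Y<\infty .
\end{equation}
As $\varepsilon$ is arbitrary, this proves (iii).

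\medskip
{\it Step 4. Proof of {\rm(i)}.}
Suppose that the measure $(E(\cdot)f,f)$ has no atoms and is carried by a null
set $S$. Then $f$ is orthogonal to all eigenvectors of $\wA$. The range of a
spectral projection of finite rank is spanned by eigenvectors. So \eqref{pos}
and \eqref{neg} show that $E(S\cap(0,b])f=0$ and
$E((-\infty,-\varepsilon^2))f=0$ for all $b,\varepsilon>0$. Since also
$E(\{0\})f=0$, we conclude that $f=0$.

\medskip
{\it Step 5. Proof of {\rm(ii)}.}
Let $H_0$ be the operator $-d^2/dx^2$ in $\gH$ with Dirichlet conditions at all
endpoints of edges. It has discrete spectrum on the finite edges. On the leads,
the sine transform shows that it is unitarily equivalent to multiplication by
$\lambda$ in $L^2(\R_+,d\lambda;\C^{mp_1})$. Put $R=(\wA-i)^{-1}$ and
$R_0=(H_0-i)^{-1}$. By Theorem \ref{KB}, it is enough to check that $R-R_0$ is
of trace class.

Let $\varphi,\psi\in\gH$, $f=R\varphi$ and $g=R_0^*\psi$. By \eqref{apriori} and
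its special case with $Q=0$, there is a constant $c$ such that
\begin{equation}\label{res}
\|f\|_\infty\le c\|\varphi\|,\qquad \|g\|_\infty+\|g'\|_\infty\le c\|\psi\| .
\end{equation}
Integrating by parts, and using Lemma \ref{reg} at infinity, we find
\[
((R-R_0)\varphi,\psi)=(f,H_0g)-(\wA f,g)
=-\int_\G\la Qf,g\ra\,dx+\sum_y\pm\la f(y),g'(y)\ra .
\]
Here $y$ runs over the endpoints of edges, with the sign $+$ at left endpoints
and $-$ at right ones. By \eqref{res}, the sum is the form of a bounded operator
of finite rank. In the integral, write $Q=W_2^*W_1$, where
$W_1=|Q|^{-1/2}Q$ (taken to be zero where $Q=0$) and $W_2=|Q|^{1/2}I_m$. Both
factors are square integrable, and
\[
\int_\G\la Qf,g\ra\,dx=(W_1R\varphi,\,W_2R_0^*\psi).
\]
By \eqref{res} and Lemma \ref{HS}, $W_1R$ and $W_2R_0^*$ are Hilbert--Schmidt
operators. Hence the integral is the form of a trace class operator, and the
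proof is complete.
\end{proof}

\begin{remark}
Theorem \ref{KB} gives no information on (i), because the singular continuous
spectrum is unstable even under a change of one boundary condition \cite{Aron}.
Steps 1--4 use only the spectral theorem and Lemmas \ref{HS}, \ref{reg} and
\ref{energy}.
\end{remark}

Positive eigenvalues can occur: $H_0$ has them whenever $p_2>0$. By Step 1, the
corresponding eigenfunctions of any realization vanish on the leads. If there
are no finite edges, Step 1 therefore gives the following statement. For $p_1=1$
it is the half-line result of \cite{GMNP} on which the proof in \cite{GMN} is
built.

\begin{corollary}
If $p_2=0$, then the positive part $\wA E_{\wA}(\R_+)$ of every self-adjoint
realization is purely absolutely continuous on $\ran E_{\wA}(\R_+)$, with
constant multiplicity $mp_1$.
\end{corollary}

\end{document}
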